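\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp bounds for degenerate sections of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tseng proved that, after a large twist, the largest families of sections of a vector bundle with a zero locus of excess dimension consist of sections vanishing on subvarieties of least degree. We find the asymptotically best bound for the twist, which does not involve the rank. For sums of line bundles on projective space we remove the twist and determine the dimension and the largest components in all degrees, answering a question of Tseng. We also give the sharp lower bound for the codimension for every positive twist of a globally generated bundle.
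\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of any characteristic. Let $X\subset\PP^R$ be an irreducible projective scheme of dimension $r$, with a globally generated vector bundle $V$ of rank $k$. For an integer $1\le a\le k$, put
\[
c=r-k+a,\qquad q=k-a=r-c,
\]
and let $D(V,a)\subset H^0(V)$ be the closed set of sections whose zero locus has dimension at least $c$. This set is irreducible when $c=0$, so we always assume $c\ge1$. The following problem is posed in \cite{TVB}.

\begin{problem}\label{Q}
Find the dimension of $D(V,a)$ and its largest components.
\end{problem}

Tseng showed that for $N\ge N_0$ the sections in a largest component of $D(V(N),a)$ vanish on a $c$-dimensional subvariety of least possible degree \cite[Theorems 1.2 and 3.1]{TVB}. There $N_0$ depends on $X$ and $V$ in an unspecified way. We show that it can be bounded in terms of three integers, and that the bound is asymptotically sharp.

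\begin{theorem}\label{EFF}
Suppose $V$ and $V^\vee(b)$ are globally generated, and let $\delta$ be the least degree of a $c$-dimensional subvariety of $X$. If
\[
N>c(\delta+1)\left(\tfrac{\delta}{2}+b+10\right),
\]
then every section in a largest component of $D(V(N),a)$ vanishes on a $c$-dimensional subvariety of degree $\delta$.

Conversely, for all $c,\delta\ge1$ and $b\ge0$ there are $X$ and $V$ as above, with $a=1$, for which this conclusion fails whenever $\delta\le N<\delta+c\delta\left(\frac\delta2+b-\frac32\right)$.
\end{theorem}

Thus the best threshold depending only on $c,\delta,b$ is
\[
c\delta\left(\tfrac\delta2+b\right)\bigl(1+O(1/\delta)\bigr),
\]
with an absolute implied constant. Theorem \ref{MT} also orders the subsequent components by degree in an explicit range. We do not treat the finer ordering by Hilbert polynomial within one degree that appears in \cite[Theorem 3.1]{TVB}.

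For small twists the largest components can be of a different kind, but their dimension still obeys a sharp bound.

\begin{theorem}\label{UNIV}
For every globally generated $V$ and every $N\ge1$,
\[
\codim D(V(N),a)\ge\min\left\{a\binom{r+N}{r}-aq,\ \ k\binom{c+N}{c}-q(c+1)\right\}.
\]
Equality holds when $X=\PP^r$ and $V$ is trivial.
\end{theorem}

\subsection{Special case: hypersurfaces in projective space}
For sums of line bundles on $\PP^r$ we solve Problem \ref{Q} with no twist. Let $1\le d_1\le\dots\le d_k$. For $0\le p\le q$, let $Y_p$ be the set of tuples of forms of degrees $d_1,\dots,d_k$ such that, after an invertible linear substitution among forms of equal degree, the first $a+p$ forms vanish on a common linear space of codimension $p$.

\begin{theorem}\label{HYP}
For all $1\le d_1\le\dots\le d_k$, every largest component of $D(\bigoplus_i\OO_{\PP^r}(d_i),a)$ is one of $Y_0,\dots,Y_q$.
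\end{theorem}

Theorem \ref{SPLIT} gives the dimensions and says which $Y_p$ occur. For example, take $a=1$, $r=3$ and degrees $(3,3,100)$. Then $Y_0,Y_1,Y_2$ have codimensions $19,17,105$, so the unique largest component is the one where the two cubics share a plane. When the degrees are equal, only the two extreme values of $p$ matter.

\begin{corollary}\label{EQ}
A largest component of $D(\OO_{\PP^r}(d)^{\oplus k},a)$ is either the locus of tuples vanishing on a common $c$-plane, or the locus of tuples satisfying $a$ independent linear relations.
\end{corollary}

For $a=1$, Corollary \ref{EQ} answers \cite[Question 3]{TNote} affirmatively, and Theorem \ref{SPLIT} solves \cite[Problem 1.1]{TCurve}. Apart from the large twist result, earlier work on these questions concerns $c=1$. Tseng found the largest component when the degrees are close together \cite[Theorem 1.3]{TCurve}, and in all degrees he found the largest component on which the first $k-1$ forms are not already degenerate \cite[Theorem 1]{TNote}. For arbitrary $X$, forms of one degree $N$, and $a=1$, Bruce and Erman proved the lower bound $\binom{c+N}{c}$ for the codimension \cite[Theorem A]{BE}. The proof of Theorem \ref{UNIV} applies to their space of tuples as well, and gives the best possible form of their bound.

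\subsection{Method}
We bound a codimension from below by exhibiting a large affine space that meets the locus in an isolated point. Dimensions of Hilbert schemes never need to be estimated.

Several ingredients are borrowed. The division into low and high degree follows \cite{TVB}. Counting forms pulled back by a linear projection, and sorting subvarieties by their linear span, are techniques of Pukhlikov \cite[Chapter 3]{Puk} and Tseng \cite{TCurve}. That fibered powers detect a jump in fiber dimension is known from the theory of open maps \cite{KT,ABM}. The new step for small degrees combines these: we choose a projection that sends several general points of the zero locus to a single point.

\section{Definitions and setup}

The integers $r,k,a,c,q$ keep their meaning. Varieties are integral. We use Bertini's theorems in the form \cite[Th\'eor\`eme 6.3]{Jou}, and the upper semicontinuity of local fiber dimension \cite[13.1.3]{EGA}.

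\subsection{Hilbert functions}
\begin{definition}
Put $B(n,j)=\binom{n+j}{n}$ for $j\ge0$ and $B(n,j)=0$ for $j<0$. For $n\ge1$ put
\[
B_\delta(n,j)=B(n,j)-B(n,j-\delta)=\sum_{i=0}^{\delta-1}B(n-1,j-i).
\]
For a projective variety $Z$, let $h_Z$ be the Hilbert function of its homogeneous coordinate ring, and let $\Delta h_Z(j)=h_Z(j)-h_Z(j-1)$.
\end{definition}

\subsection{Degenerate sections}
\begin{definition}
Let $D(V,a)_{\le\delta}$ be the set of sections that vanish on some $c$-dimensional subvariety of degree at most $\delta$.
\end{definition}
This set is closed, because Chow varieties are proper \cite[Section I.3]{Kollar}.

\begin{definition}
Given $1\le d_1\le\dots\le d_k$, let $\Gamma\subset GL_k$ be the group of matrices $g$ with $g_{ij}=0$ whenever $d_i\ne d_j$. For $0\le p\le q$, let $\Gamma_p\subset\Gamma$ be the subgroup where $g_{ij}=0$ for $i\le a+p<j$. The coset space $\Gamma_p\backslash\Gamma$ is a Grassmannian of dimension
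\[
\epsilon_p=\#\{(i,j): i\le a+p<j,\ d_i=d_j\}.
\]
Put
\[
\gamma_p=\sum_{i=1}^{a+p}B(r-p,d_i)-p(r-p+1)-\epsilon_p .
\]
We call $p$ \emph{admissible} if $p=q$ or $d_{a+p+1}\ge2$.
\end{definition}

For a tuple $F$, the zero locus of the first $a+p$ entries of $gF$ depends only on the coset $\Gamma_pg$. Let $\wt Y_p$ be the set of triples $(\Lambda,\Gamma_pg,F)$ such that these entries vanish on the $(r-p)$-plane $\Lambda\subset\PP^r$. It is a vector bundle over $\mathbb G(r-p,r)\times\Gamma_p\backslash\Gamma$, of total dimension $\sum_iB(r,d_i)-\gamma_p$. Its image $Y_p$ is therefore closed and irreducible. The remaining $q-p$ entries cut $\Lambda$ in dimension at least $c$, so $Y_p\subset D(\bigoplus_i\OO(d_i),a)$.

\subsection{Families}
A \emph{family of subvarieties} of $X$ over a variety $T$ is a closed subscheme of $T\times X$, flat over $T$, with geometrically integral fibers $Z_t$.

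\begin{lemma}\label{SPREAD}
Let $s_t$, for $t$ in a variety $T_0$, be an algebraic family of sections of a vector bundle on an open subset of $X$. After a dominant quasi-finite base change $T\to T_0$, the closures of the irreducible components of $\{s_t=0\}$ form finitely many families of subvarieties.
\end{lemma}
\begin{proof}
The reduced components over $\overline{K(T_0)}$ are defined over a finite extension of $K(T_0)$. Spread them out and shrink the base, using \cite[6.9.1 and 9.7.7]{EGA}.
\end{proof}

\begin{lemma}\label{SLICE}
Let $t\mapsto s_t$ be a morphism from a variety $T$ to a vector space $W$, and let $L\subset W$ be a subspace. If $t_0$ is an isolated point of $\{t:s_t-s_{t_0}\in L\}$, then $\dim W-\dim T\ge\dim L$.
\end{lemma}
\begin{proof}
The map $T\to W/L$ has a fiber with an isolated point, so it is generically finite onto its image.
\end{proof}

\section{Statement of results}

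The first part of Theorem \ref{EFF} is case (1) of the next theorem.

\begin{theorem}\label{MT}
Suppose $V$ and $V^\vee(b)$ are globally generated, and let $\delta\ge1$. Assume one of the following.
\begin{enumerate}
\item $X$ has no $c$-dimensional subvariety of degree less than $\delta$, and $N>c(\delta+1)(\frac\delta2+b+10)$.
\item $N>c(\delta+1)(\frac{5\delta}2+b+4)$.
\end{enumerate}
Then every component of $D(V(N),a)_{\le\delta}$ is a component of $D(V(N),a)$, and it has larger dimension than every component of $D(V(N),a)$ not contained in $D(V(N),a)_{\le\delta}$.
\end{theorem}

The precise form of Theorem \ref{HYP} is as follows.

\begin{theorem}\label{SPLIT}
Let $D=D(\bigoplus_i\OO_{\PP^r}(d_i),a)$. For admissible $p$ we have $\codim Y_p=\gamma_p$, and
\[
\codim D=\min\{\gamma_p: p\text{ admissible}\}.
\]
The largest components of $D$ are the $Y_p$ for which $p$ is admissible and attains this minimum. A component that is none of $Y_0,\dots,Y_q$ has dimension at most $\dim D-a-c$.
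\end{theorem}

\section{Proofs}

\subsection{Case of low degree}

\begin{proposition}\label{LOW}
If $V^\vee(b)$ is globally generated, then every component of $D(V(N),a)_{\le\delta}$ has codimension at most $k\delta B(c,N+b)$ in $H^0(V(N))$.
\end{proposition}
\begin{proof}
Take a section lying in the given component and in no other. It vanishes on a $c$-dimensional variety $Z$ of degree at most $\delta$. The sections vanishing on $Z$ form a linear space, which must lie in that component and has codimension at most $h^0(V(N)|_Z)$. Now $k$ general sections of $V^\vee(b)$ give an injection of sheaves $V|_Z\to\OO_Z(b)^{\oplus k}$, and Lemma \ref{HUP} applies.
\end{proof}

\subsection{Case of high degree}
In this subsection $V$ is globally generated, $N\ge1$, and $Y$ is a component of $D(V(N),a)$.

\begin{lemma}\label{EXACT}
The zero locus of a general $s\in Y$ has dimension exactly $c$.
\end{lemma}
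\begin{proof}
Let $c'$ be this dimension, which is the least one occurring on $Y$, and suppose $c'>c$. Take $s\in Y$ general and a general linear form $\ell$. The zero locus of every member of the affine space $s+\ell H^0(V(N-1))$ meets $\{\ell=0\}$ in dimension $c'-1\ge c$. So this affine space lies in $D(V(N),a)$, and hence in $Y$. Since $V(N-1)$ is globally generated, its general member has no zero component of dimension greater than $r-k$ outside $\{\ell=0\}$. This contradicts the minimality of $c'$.
\end{proof}

By Lemmas \ref{SPREAD} and \ref{EXACT} there are a dominant quasi-finite map $T\to Y$, $t\mapsto s_t$, and a family of $c$-dimensional components $Z_t$ of $\{s_t=0\}$. Fix a general $t_0\in T$. Let $Z=Z_{t_0}$, and let $I$ be its homogeneous ideal in $\PP^R$. Define $f_j$ by letting $c+f_j$ be the largest dimension of a component of $X\cap\{I_j=0\}$ containing $Z$. Then
\[
q=f_{-1}=f_0\ge f_1\ge f_2\ge\dots\ge0 .
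\]

\begin{proposition}\label{SUM}
We have $\codim Y\ge\sum_{j=0}^N(k-f_{j-1})\,\Delta h_Z(j)$.
\end{proposition}
\begin{proof}
For $j=1,\dots,N-1$ in turn, choose $f_{j-1}-f_j$ general forms in $I_j$. No subvariety of $X$ containing $Z$ and of dimension greater than $c+f_j$ lies in $\{I_j=0\}$. So each new form lowers the dimension along $Z$ by one. Together they cut out a closed set $X'\subset X$ in which $Z$ has codimension $f:=f_{N-1}$.

As $t_0$ is general, the degree $j$ parts of the ideals of the $Z_t$ form a subbundle of corank $h_Z(j)$ of the trivial bundle of forms near $t_0$. The vanishing of a fixed form of degree $j$ on $Z_t$ is thus given by $h_Z(j)$ equations in $t$. Hence there is a subvariety $T'\subset T$ through $t_0$ such that $Z_t\subset X'$ for $t\in T'$ and
\[
\dim T'\ge\dim Y-\sum_{j=1}^{N-1}(f_{j-1}-f_j)h_Z(j).
\]

Choose $\sigma_1,\dots,\sigma_k\in H^0(V)$ forming a frame on an open set $U$ that meets $Z$, and write $s_{t_0}=\sum F_i\sigma_i$ on $U$. The $F_i$ generate an ideal of finite colength in the $f$-dimensional local ring $\OO_{X',Z}$. After a general constant change of frame, so do $F_1,\dots,F_f$. Shrinking $U$, we get
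\[
X'\cap U\cap\{F_1=\dots=F_f=0\}=Z\cap U .
\]
Let $Q$ be a complement to $I_N$ in the space of forms of degree $N$, and put $L=\sum_{i>f}Q\sigma_i$. Then $\dim L=(k-f)h_Z(N)$, and no nonzero element of $L$ vanishes on $Z$.

Suppose $t\in T'$ is near $t_0$, so that $Z_t$ meets $U$, and suppose $s_t-s_{t_0}\in L$. Then $F_1,\dots,F_f$ vanish on $Z_t\cap U$. Hence $Z_t=Z$, and so $s_t=s_{t_0}$. This leaves finitely many $t$, and Lemma \ref{SLICE} gives
\[
\codim Y\ge(k-f_{N-1})h_Z(N)-\sum_{j=1}^{N-1}(f_{j-1}-f_j)h_Z(j).
\]
Summation by parts finishes the proof.
\end{proof}

When $f_j>0$ the coefficient in Proposition \ref{SUM} is less than $k$. But then $Z$ has, up to degree $j$, the Hilbert function of a variety of larger dimension. This compensates for the loss, whatever the rank.

\begin{proposition}\label{HIGH}
Let $\delta\ge1$ and suppose $Y\not\subset D(V(N),a)_{\le\delta}$. Then
\[
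\codim Y\ge k(\delta+1)B(c,N)\left(1-\frac{\theta}{N}\right),\qquad \theta=\frac{c(\delta+4)}2+j_0,
\]
holds with $j_0=2c(\delta+1)$. If $X$ has no $c$-dimensional subvariety of degree less than $\delta$, it also holds with $j_0=8c$.
\end{proposition}
\begin{proof}
We may assume $N>\theta$. Put $\eta_j=B_{\delta+1}(c,j)$, which is nondecreasing in $j$. Since $\deg Z\ge\delta+1$, Lemma \ref{HLOW} gives $\Delta h_Z(j)\ge\eta_j$. We claim that also
\begin{equation}\label{gain}
\Delta h_Z(j)\ge 2f_j\eta_j\qquad\text{for }j\ge j_0.
\end{equation}
Suppose $f=f_j\ge1$, and let $Z'\supset Z$ be a component of $X\cap\{I_j=0\}$ of dimension $c+f$. The prime ideals of $Z$ and $Z'$ agree in degree $j$, and hence in all lower degrees. So $\Delta h_Z(j)=\Delta h_{Z'}(j)$.

If $j\ge2c(\delta+1)$, then Lemmas \ref{HLOW} and \ref{BIN} give
\[
\Delta h_{Z'}(j)\ge B(c+f-1,j)\ge fB(c,j)\ge 2f(\delta+1)B(c-1,j)\ge2f\eta_j .
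\]
Now suppose that $X$ has no $c$-dimensional subvariety of degree less than $\delta$, and that $j\ge8c\ge4(c+1)$. Taking linear sections shows $\deg Z'\ge\delta$, so the same lemmas give
\[
\Delta h_{Z'}(j)\ge B_\delta(c+f,j)\ge\frac{fj}{c+1}B_\delta(c,j)\ge4fB_\delta(c,j)\ge2f\eta_j .
\]
This proves \eqref{gain}.

Consequently, for $j\ge j_0$ the $j$th term in Proposition \ref{SUM} is at least $k\eta_j$ in each of three cases: when $f_{j-1}=0$; when $f_j\ge1$ and $f_{j-1}\le k/2$; and when $f_j\ge k/2$. In the last case we use $k-f_{j-1}\ge a\ge1$. For any other $j$ we have $f_{j-1}>0=f_j$ or $f_{j-1}>k/2>f_j$, and each of these happens at most once. All terms are nonnegative, so
\[
\codim Y\ge k\sum_{j=j_0}^{N-2}\eta_j\ge k\sum_{i=0}^{\delta}\bigl(B(c,N-2-i)-B(c,j_0-1)\bigr).
\]
By Lemma \ref{BIN}, the $i$th summand is at least $B(c,N)\bigl(1-\frac{c(2+i)+j_0}{N}\bigr)$. Summing over $i$ gives the result.
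\end{proof}

\subsection{Tuples of forms of arbitrary degrees}\label{NOTWIST}
We prove Theorems \ref{UNIV} and \ref{SPLIT} together, in the following setting. Assume $X$ is reduced, and let $\nu:X\to\PP^r$ be a finite linear projection. Let $S$ be the homogeneous coordinate ring of $\PP^r$, and let $X^\circ\subset X$ be a dense open set. A \emph{tuple} is an element $F=(F_1,\dots,F_k)$ of $\bigoplus_iH^0(X^\circ,\OO(d_i))$, where $1\le d_1\le\dots\le d_k$. Zero loci are taken in $X^\circ$. For Theorem \ref{SPLIT} only the case $X^\circ=X=\PP^r$ is needed.

For $M\subset X$, write $\wh M\subset\A^{R+1}\setminus\{0\}$ for the punctured cone over $M$. The $F_i$ are then regular functions on the punctured cone over $X^\circ$.

\begin{definition}
A tuple $F$ is \emph{primitive} if, for every $g\in\Gamma$, the zero locus of the first $k-1$ entries of $gF$ has dimension at most $c$.
\end{definition}

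In the next two statements, $F$ is primitive and $Z\subset X$ is the closure of a $c$-dimensional component of $\{F=0\}$. Let $\Lambda\subset\PP^r$ be the span of $\nu(Z)$, and write $\dim\Lambda=c+e$. Then $0\le e\le q\le k-1$. Put $M=\nu^{-1}(\Lambda)\cap X^\circ$, so $\dim M\le c+e$.

\subsubsection{Choosing $e+1$ equations}

\begin{lemma}\label{CHOICE}
There are an automorphism $\alpha$ of $\bigoplus_i\OO_{\PP^r}(d_i)$ and an open set $U\subset\wh M$ meeting $\wh Z$ with the following property. The last $e+1$ entries of $\alpha F$ define a map $G:U\to\A^{e+1}$ whose fiber over $0$ is $\wh Z\cap U$, and whose other fibers have dimension at most $c$.
\end{lemma}
\begin{proof}
Choose the rows of $\alpha=(\alpha_{ij})$, $\alpha_{ij}\in S_{d_i-d_j}$, one after another, each general given the earlier choices. Then $\alpha$ is invertible, and the $i$th entry $G_i$ of $\alpha F$ is a general element of
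\[
J_i=\sum_jS_{d_i-d_j}F_j .
\]
Put $G'=(G_{k-e},\dots,G_{k-1})$, which is the empty tuple if $e=0$.

\emph{Step 1: $G'$ cuts out $Z$.} The local ring $\OO=\OO_{M,Z}$ has dimension at most $e$. By primitivity $\OO/(F_1,\dots,F_{k-1})$ has dimension $0$, so
\begin{equation}\label{krull}
\dim\OO/(F_1,\dots,F_i)\le k-1-i\qquad(0\le i\le k-1).
\end{equation}
By induction on $i$, we get $\dim\OO/(G_{k-e},\dots,G_i)\le k-1-i$ for $k-e-1\le i\le k-1$. Indeed, only finitely many primes of dimension $k-i$ contain $G_{k-e},\dots,G_{i-1}$. By \eqref{krull} none of them contains all of $F_1,\dots,F_i$. So none contains $J_i$, and none contains $G_i$. The case $i=k-1$ says that $Z\cap X^\circ$ is a component of $M\cap\{G'=0\}$.

\emph{Step 2: the open set.} Let $l$ be the number of indices with $d_i<d_k$. Let $M'$ be the union of the components of $M\cap\{F_1=\dots=F_l=0\}$ that contain $Z\cap X^\circ$. By \eqref{krull}, $\dim M'=c+e'$ with $e'\le\min(e,k-1-l)$.

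Choose an open $U\subset\wh M$ meeting $\wh Z$ such that:
\begin{itemize}
\item on $U$, the zero locus of $G'$ is $\wh Z\cap U$, and that of $F_1,\dots,F_l$ is $\wh{M'}\cap U$;
\item the fibers of $G':U\to\A^e$ have dimension at most $c+1$;
\item no nonzero linear form on $\Lambda$ vanishes on a \emph{leaf}, by which we mean a $(c+1)$-dimensional component of such a fiber.
\end{itemize}
The first two conditions can be met by Step 1 and semicontinuity. For the third, consider the pairs $(x,[\ell])\in\wh M\times\Lambda^\vee$ with $\ell(x)=0$. Those at which the map $(x,[\ell])\mapsto(G'(x),[\ell])$ has local fiber dimension at least $c+1$ form a closed set. Its projection to $\wh M$ is closed, and it misses the general point of $\wh Z$ because $\nu(Z)$ spans $\Lambda$. We remove this projection.

It remains to show that a general $G_k$ is constant on no leaf other than $\wh Z\cap U$.

\emph{Step 3: leaves not contained in $\wh{M'}$.} Let $\mathcal B\subset(U\setminus\wh{M'})\times J_k$ be the set of pairs $(x,G_k)$ such that $G_k$ is constant on some leaf through $x$. It is closed, by semicontinuity applied to $(x,G_k)\mapsto(G'(x),G_k(x),G_k)$.

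Fix $x\in U\setminus\wh{M'}$ and one of the finitely many leaves $\Phi$ through $x$. There are $i\le l$ and $\ell_0\in S_1$ with $F_i(x)\ell_0(x)\ne0$. The elements
\[
\ell\,\ell_0^{\,d_k-d_i-1}F_i\in J_k\qquad(\ell\in S_1)
\]
restrict to a space of functions on $\Phi$ of dimension $c+e+1$. So being constant on $\Phi$ imposes at least $c+e$ conditions on $G_k$. As $\dim U\le c+e+1$, we obtain $\dim\mathcal B\le\dim J_k+1$. Every nonempty fiber of $\mathcal B\to J_k$ has dimension at least $c+1\ge2$. Hence the general fiber is empty.

\emph{Step 4: leaves contained in $\wh{M'}$.} Let $\wt M\subset X\times\PP^{k-l-1}$ be the closure of the graph of $(F_{l+1}:\dots:F_k)$ on $M'\setminus\{F=0\}$, and let $\phi:\wt M\to\PP^{k-l-1}$ be the projection. On $M'$, the entries $G_{k-e'},\dots,G_k$ are general linear combinations of $F_{l+1},\dots,F_k$. They define a general linear space $H\subset\PP^{k-l-1}$ of codimension $e'+1$, possibly empty. Since $\dim\wt M\le c+e'$, we have $\dim\phi^{-1}(H)\le c-1$.

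Suppose $G_k$ is constant on a leaf $\Phi\subset\wh{M'}$ other than $\wh Z\cap U$. Some entry of $G'$ is a nonzero constant on $\Phi$. Therefore $F$ has no zero on $\Phi$, and by homogeneity $\Phi\to X$ has finite fibers. The closure $\wt\Phi$ of the image of $\Phi$ in $\wt M$ is thus a projective variety of dimension $c+1$.

As $G_{k-e'},\dots,G_k$ are constant on $\Phi$, the variety $\phi(\wt\Phi)$ lies in a linear space containing $H$ as a hyperplane. If $\phi(\wt\Phi)$ had positive dimension, it would meet $H$, and $\wt\Phi\cap\phi^{-1}(H)$ would have dimension at least $c$. So $\phi(\wt\Phi)$ is a point. Then $F_1,\dots,F_l$ and $k-l-1$ independent linear combinations of $F_{l+1},\dots,F_k$ vanish on the $(c+1)$-dimensional image of $\Phi$ in $X^\circ$. This contradicts primitivity.
\end{proof}

\subsubsection{A fibered power}

\begin{proposition}\label{KEY}
There is a subspace $L\subset\bigoplus_iS_{d_i}$ with
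\[
\dim L\ge\sum_{i=1}^kB(c,d_i)+e(k-e-1)
\]
and with the following property. Let $C$ be an irreducible curve, and let $Z_t\subset\nu^{-1}(\Lambda)$ be a family of subvarieties over $C$ with $Z_{t_0}=Z$. If $t\mapsto P_t$ is a morphism $C\to L$ such that $F+P_t$ vanishes on $Z_t\cap X^\circ$ for all $t$, then $P_t=0$ for all $t$.
\end{proposition}
\begin{proof}
Take $\alpha,U,G$ from Lemma \ref{CHOICE}. Since $\alpha$ preserves $\bigoplus_iS_{d_i}$ and zero loci, it suffices to find $L$ for the tuple $\alpha F$. So we may assume that $G$ consists of the last $e+1$ entries of $F$.

Put $Z^*=\wh Z\cap U$ and
\[
\Pi=\{(x_0,\dots,x_e)\in U^{e+1}:G(x_0)=\dots=G(x_e)\ne0\}.
\]
By Lemma \ref{CHOICE}, $\dim\Pi\le(e+1)+(e+1)c=\dim(Z^*)^{e+1}$. The locally closed set $\Pi$ is disjoint from $(Z^*)^{e+1}$, and its boundary has dimension less than $\dim(Z^*)^{e+1}$. Hence a general $(z_0,\dots,z_e)\in(Z^*)^{e+1}$ lies outside the closure $\overline\Pi$.

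Apply Lemma \ref{SEC} to the cone over $\nu(Z)$. It gives linear forms $y_0,\dots,y_c\in S_1$ such that the map $y:U\to\A^{c+1}$ is quasi-finite on $Z^*$ and takes the same value at $z_0,\dots,z_e$. Let $Q_j\subset S_j$ be a complement to the degree $j$ part of the ideal of $\nu(Z)$, and put
\[
L=\bigoplus_{i<k-e}Q_{d_i}\ \oplus\ \bigoplus_{i\ge k-e}K[y_0,\dots,y_c]_{d_i}.
\]
Lemma \ref{HLOW} gives $\dim Q_{d_i}\ge B(c,d_i)+e$, so $L$ has the required dimension.

Let $C,Z_t,P_t$ be as in the statement. Normalizing, we may assume $C$ is smooth. The variety
\[
\mathcal Z=\{(t,x)\in C\times U:x\in\wh{Z_t}\}
\]
has dimension $c+2$, and $(t,x)\mapsto(t,y(x))$ maps it to the smooth variety $C\times\A^{c+1}$ of the same dimension. So every component of its $(e+1)$-fold fibered power over $C\times\A^{c+1}$ has dimension at least $c+2$. Let $\mathcal P$ be a component through $(t_0;z_0,\dots,z_e)$. This point is isolated in its fiber, so $\mathcal P$ dominates $C\times\A^{c+1}$.

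Let $P'_t$ consist of the last $e+1$ entries of $P_t$, viewed as polynomials in $y$. At a point $(t;x_0,\dots,x_e)$ of $\mathcal P$ we have
\[
G(x_j)=-P'_t(y(x_j)),
\]
and the right side does not depend on $j$. On the dense open subset of $\mathcal P$ where $(x_0,\dots,x_e)\notin\overline\Pi$, this common value must be $0$. By dominance, $P'_t=0$ for all $t$.

It follows that $G$ vanishes on $\mathcal Z$, so $Z_t=Z$ for general $t$. The remaining entries of $P_t$ then vanish on $\nu(Z)$, and they are zero by the choice of the $Q_j$.
\end{proof}

\subsubsection{Reduction to primitive tuples}
Let $W$ be a finite dimensional vector space of tuples containing $\bigoplus_iS_{d_i}$. For $0\le p\le q$, let $D_p\subset W$ be the constructible set of $F$ such that, for some $g\in\Gamma$, the first $a+p$ entries of $gF$ have a zero locus of dimension at least $r-p$. Put $D_{-1}=\emptyset$.

\begin{proposition}\label{RED}
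Let $Y\subset W$ be a subvariety whose general member lies in $D_q$. Let $p$ be the least index such that its general member lies in $D_p$. Then $\codim Y\ge\gamma_p$. If $X^\circ=X=\PP^r$ and $Y\not\subset Y_p$, then $\codim Y\ge\gamma_p+a+c$.
\end{proposition}
\begin{proof}
There are a dominant quasi-finite map $T\to Y$, $t\mapsto F_t$, and a morphism $t\mapsto g_t\in\Gamma$ with the following properties: $F_t\notin D_{p-1}$, and the tuple $F'_t$ formed by the first $a+p$ entries of $g_tF_t$ has a zero locus of dimension at least $r-p$. Then $F'_t$ is primitive, with $(k,c)$ replaced by $(a+p,r-p)$; for $p=0$ this holds because $\dim X=r$. In particular its zero locus has dimension exactly $r-p$.

By Lemma \ref{SPREAD} we may choose closures $Z_t$ of $(r-p)$-dimensional components of $\{F'_t=0\}$ in a family. After shrinking $T$, the spans $\Lambda_t$ of the $\nu(Z_t)$ have constant dimension $r-p+e$ and define a morphism to a Grassmannian.

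Fix $t_0\in T$. Replacing $W$ and $Y$ by their images under $g_{t_0}$, we may assume $g_{t_0}=1$. Let $T'$ be a component through $t_0$ of a fiber of $t\mapsto(\Lambda_t,\Gamma_pg_t)$. Then
\[
\dim T'\ge\dim Y-(p-e)(r-p+e+1)-\epsilon_p .
\]
For $t\in T'$, the first $a+p$ entries of $F_t$ vanish on $Z_t\cap X^\circ$, and $\nu(Z_t)\subset\Lambda_{t_0}$.

Take the space $L$ given by Proposition \ref{KEY} for $F'_{t_0}$ and $Z_{t_0}$, and embed it in $W$ by appending zeros. On an irreducible curve in $T'$ through $t_0$ along which $F_t-F_{t_0}\in L$, the tuple $F_t$ is constant. As $T\to Y$ is quasi-finite, there is no such curve. Lemma \ref{SLICE} now gives
\begin{align*}
\codim Y&\ge\sum_{i=1}^{a+p}B(r-p,d_i)+e(a+p-e-1)-(p-e)(r-p+e+1)-\epsilon_p\\
&=\gamma_p+e(a+r-p).
\end{align*}
This proves the first claim. If $X^\circ=X=\PP^r$ and $e=0$, then the $Z_t$ are linear spaces and $Y\subset Y_p$. Since $r-p\ge c$, the second claim follows.
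\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $\theta$ from Proposition \ref{HIGH}, with $j_0=8c$ in case (1) and $j_0=2c(\delta+1)$ in case (2). In both cases the hypothesis reads $N>(\delta+1)(\theta+cb)$. Note that $b\ge0$, as one sees by restricting $V$ to a curve. By Proposition \ref{HIGH} and Lemma \ref{BIN}, a component of $D(V(N),a)$ not contained in $D(V(N),a)_{\le\delta}$ has codimension at least
\[
k(\delta+1)\Bigl(1-\frac\theta N\Bigr)\Bigl(1-\frac{cb}N\Bigr)B(c,N+b)>k\delta B(c,N+b).
\]
By Proposition \ref{LOW}, it has smaller dimension than every component of $D(V(N),a)_{\le\delta}$. In particular it contains none of them, so these are themselves components of $D(V(N),a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EFF}]
The first part follows from Theorem \ref{MT}(1), since $D(V(N),a)_{\le\delta}$ is nonempty.

For the second part let $n=c+\delta$. Let $Z_1\subset\PP^n$ be a $c$-dimensional cone over a rational normal curve of degree $\delta$. Let $Z_2\subset\PP^{c+1}\subset\PP^n$ be an integral hypersurface of degree $\delta+1$. Then
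\[
h_{Z_1}(j)=B(c,j)+(\delta-1)B(c,j-1),\qquad h^0(\OO_{Z_2}(j))=\sum_{i=0}^\delta B(c,j-i).
\]
Place them in the Segre variety $\PP^n\times\PP^n$ as $Z_1\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times Z_2$. Let $X$ be cut out in $\PP^n\times\PP^n$ by $2n-c-1$ general forms of large degree $m$ vanishing on $Z_1\cup Z_2$. Every component of $X$ has dimension at least $c+1$, so Bertini's theorem on the complement of $Z_1\cup Z_2$ shows that $X$ is irreducible of dimension $c+1$.

The $c$-dimensional subvarieties $Z\ne Z_1$ of $\PP^n\times\PP^n$ of degree at most $\delta$ form a bounded family. For each of them, some form of degree $2\delta+1$ vanishes on $Z_1\cup Z_2$ and not on $Z$. So containing $Z$ imposes at least $m-2\delta$ conditions on our forms. For $m$ large, $Z_1$ is therefore the only $c$-dimensional subvariety of $X$ of degree at most $\delta$.

Take $a=1$ and $V=\OO(b,0)^{\oplus2}|_X$. Both $V$ and $V^\vee(b)=\OO(0,b)^{\oplus2}|_X$ are globally generated. The locus $D(V(N),1)_{\le\delta}$ has codimension at least $2h_{Z_1}(N+b)$. The sections vanishing on $Z_2$ have codimension at most $2h^0(\OO_{Z_2}(N))$. For $N\ge\delta$, Lemma \ref{BIN}(1) gives
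\begin{align*}
h_{Z_1}(N+b)-h^0(\OO_{Z_2}(N))&\ge\Bigl(b+\sum_{i=1}^{\delta-1}(b+i-1)\Bigr)B(c-1,N-\delta)-B(c,N-\delta)\\
&=\Bigl(\delta\bigl(\tfrac\delta2+b-\tfrac32\bigr)-\frac{N-\delta}{c}\Bigr)B(c-1,N-\delta).
\end{align*}
This is positive in the stated range, so no largest component lies in $D(V(N),1)_{\le\delta}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{SPLIT} and \ref{HYP}]
Let $p$ be admissible. We show that $\wt Y_p\to Y_p$ is generically injective, so that $\codim Y_p=\gamma_p$. Take a general triple $(\Lambda,\Gamma_pg,F)$, where we may assume $g=1$. Outside $\Lambda$, the zero locus of $F$ has no component of dimension greater than $r-k$. Inside $\Lambda$, it is the smooth $c$-dimensional complete intersection of $F_{a+p+1},\dots,F_k$. These forms have degree at least $2$, so the complete intersection spans $\Lambda$. Thus $F$ determines $\Lambda$. A linear combination of entries of $F$ of one degree vanishes on $\Lambda$ exactly when it involves only the first $a+p$ entries. So $F$ determines the coset too.

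If $p$ is not admissible, the first $a+p+1$ forms are linear, and $D_p=Y_p\subset Y_{p+1}$. Hence a component of $D$ that equals some $Y_p$ also equals one with $p$ admissible. For any other component $Y$, the index $p$ in Proposition \ref{RED} must be admissible, and
\[
\codim Y\ge\codim Y_p+a+c\ge\codim D+a+c .
\]
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EQ}]
The two loci are $Y_q$ and $Y_0$. If $d\ge2$, combine Theorem \ref{SPLIT} with Lemma \ref{ENDS}. If $d=1$, only $p=q$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UNIV}]
The two numbers in the statement are $\gamma_0$ and $\gamma_q$ for $d_1=\dots=d_k=N$. Let $Y$ be a component of $D(V(N),a)$. If $N=1$, both numbers equal $a(c+1)$, and Proposition \ref{SUM} gives $\codim Y\ge a\,h_Z(1)\ge a(c+1)$.

Let $N\ge2$, and take the family $Z_t$ used in Proposition \ref{SUM}. Choose $k$ global sections of $V$ forming a frame on an open set $X^\circ\subset X^{\mathrm{red}}$ that meets the general $Z_t$. Coordinates in this frame give a linear map from $H^0(V(N))$ onto a space $W$ of tuples containing $S_N^{\oplus k}$. The closure of the image of $Y$ has codimension at most $\codim Y$ in $W$, and its general member lies in $D_q$. Proposition \ref{RED} and Lemma \ref{ENDS} give $\codim Y\ge\min(\gamma_0,\gamma_q)$. The equality for $\PP^r$ follows from Theorem \ref{SPLIT}.
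\end{proof}

\appendix
\section{Facts about Hilbert functions and projections}

The three lemmas in this section are classical.

\begin{lemma}\label{HLOW}
If $Z$ is a projective variety of dimension $n\ge1$ and degree at least $\delta$, then $\Delta h_Z(j)\ge B_\delta(n,j)$. If $Z$ spans a linear space of dimension $n+e$, then $h_Z(j)\ge B(n,j)+e$ for $j\ge1$.
\end{lemma}
\begin{proof}
For a general hyperplane $H$ we have $\Delta h_Z(j)\ge h_{Z\cap H}(j)$ \cite[Lemma 3.1]{Harris}. The scheme $Z\cap H$ is reduced, and a general projection maps it birationally onto a hypersurface of degree $\deg Z$ in $\PP^n$. That hypersurface has Hilbert function at least $B_\delta(n,j)$. For the second claim, use $h_Z(1)=B(n,1)+e$ and $\Delta h_Z(j)\ge B(n-1,j)$.
\end{proof}

\begin{lemma}\label{HUP}
If $Z$ is a projective variety of dimension $c\ge1$ and degree $\delta$, then $h^0(\OO_Z(j))\le\delta B(c,j)$.
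\end{lemma}
\begin{proof}
We may assume $j\ge0$. A general projection $Z\to\PP^c$ is finite of degree $\delta$ and \'etale over a general point $x$. Vanishing to order greater than $j$ at the $\delta$ points over $x$ imposes at most $\delta B(c,j)$ conditions. If a nonzero section satisfied them, its norm would be a nonzero form of degree $\delta j$ with multiplicity at least $\delta(j+1)$ at $x$.
\end{proof}

\begin{lemma}\label{SEC}
Let $\mathcal C\subset\A^{c+e+1}$ be the cone over a nondegenerate $c$-dimensional subvariety of $\PP^{c+e}$. For general $w_0,\dots,w_e\in\mathcal C$, there is a linear map $\A^{c+e+1}\to\A^{c+1}$ that is finite on $\mathcal C$ and takes the same value at all $w_j$.
\end{lemma}
\begin{proof}
It suffices that the differences $w_j-w_0$ span an $e$-dimensional subspace meeting $\mathcal C$ only in $0$. This is an open condition on the irreducible variety $\mathcal C^{e+1}$, so one example is enough. The projective closure of $\mathcal C$ is nondegenerate of codimension $e$. A general hyperplane section of a nondegenerate variety of positive dimension is reduced and nondegenerate, and it is irreducible unless it is finite. So a general $e$-plane meets the closure in a finite set that spans the plane and has no point at infinity. Take $e+1$ independent points of this set.
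\end{proof}

\section{Facts about binomial coefficients}

\begin{lemma}\label{BIN}
Let $c,N,\delta\ge1$ and $j,f\ge0$ be integers.
\begin{enumerate}
\item $B(c,j)-B(c,j-1)=B(c-1,j)=\frac{c}{c+j}B(c,j)$, and this is nondecreasing in $j$.
\item $B(c,N-j)\ge(1-\frac{cj}N)B(c,N)$.
\item $B(c,j-1)\le\frac jNB(c,N)$ if $j\le N$.
\item $B(c+f,j)\ge(1+\frac{fj}{c+1})B(c,j)$, and the same holds with $B_\delta$ in place of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate and implies (2). Part (3) holds because $B(c,j)/(j+1)$ is nondecreasing in $j$. For (4), the difference $B(n+1,j)-B(n,j)=B(n+1,j-1)$ is nondecreasing in $n$, and at $n=c$ it equals $\frac j{c+1}B(c,j)$. The version for $B_\delta$ follows because $B(n,j-\delta)/B(n,j)$ is nonincreasing in $n$.
\end{proof}

\begin{lemma}\label{ENDS}
If $d_1=\dots=d_k=d\ge2$, then the minimum of $\gamma_0,\dots,\gamma_q$ is not attained at any $0<p<q$.
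\end{lemma}
\begin{proof}
For $c\le x\le r$ put $\psi(x)=\gamma_{r-x}$. Since $\epsilon_p=(a+p)(q-p)$, we have
\[
\psi(x)=(k+c-x)u(x)+a(x+1),\qquad u(x)=\binom{x+d}{d}-2x+c-1 .
\]
The function $v(x)=u(x+1)-u(x)=\binom{x+d}{d-1}-2$ is positive and strictly increasing, and
\begin{equation}\label{diff}
\frac{\psi(x+1)-\psi(x)}{v(x)}=k+c-1+\frac a{v(x)}-\Bigl(x+\frac{u(x)}{v(x)}\Bigr).
\end{equation}
We claim that $x+u(x)/v(x)$ is nondecreasing for $x\ge c$. With $u=u(x)$, $v=v(x)$ and $v'=v(x+1)$, the claim reads
\[
u(v'-v)\le v(v+v').
\]
If $d=2$, then $v=x$, $v'=x+1$ and $u\le x(x+1)/2$, so it holds. If $d\ge3$, then $\beta=\binom{x+d}{d-1}\ge6$, and log-concavity of binomial coefficients gives
\[
u(v'-v)\le\binom{x+d}{d}\binom{x+d}{d-2}\le\beta^2\le(\beta-2)(2\beta-3)\le v(v+v').
\]
Hence \eqref{diff} is strictly decreasing in $x$. For $c<x<r$, the inequality $\psi(x)\le\psi(x-1)$ therefore forces $\psi(x+1)<\psi(x)$, so $\psi(x)$ is not the minimum.
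\end{proof}

\end{document}
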